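\documentclass[12pt, leqno]{amsart}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{defn}[theo]{Definition}
\numberwithin{equation}{section}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\shc}{\sha^2_{\rm cycl}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\cG}{{\mathcal G}}

\begin{document}

\title[Brauer groups and weak approximation]{On geometric Brauer groups and weak approximation over all finite extensions}
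\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Ambrosi, Newton and Pagano, a smooth projective variety over a number field that satisfies weak approximation over every finite extension has a finite geometric Brauer group. We prove that finiteness is the only restriction: over any number field, every finite Galois module is the geometric Brauer group of such a variety. We also give an explicit threefold over $\Q$ with geometric Brauer group $\Z/2\Z$ that satisfies weak approximation over all number fields. Dimension three is the smallest possible.
\end{abstract}

\subjclass[2020]{14F22, 14G12, 11G35, 12G05, 14M20}
\keywords{Geometric Brauer groups, weak approximation, algebraic tori, Tate--Shafarevich groups, Ch\^atelet surfaces}

\maketitle

\section{Introduction}

Let $k$ be a number field with algebraic closure $\overline k$, and set $\Gamma_k=\Gal(\overline k/k)$. Let $X$ be a smooth, projective, geometrically integral $k$-variety, and set $\overline X=X\times_k\overline k$. Consider the following property:

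\medskip
\noindent
$(*)$ \ \ {\it For every finite extension $L/k$, the set $X(L)$ is dense in $\prod_v X(L_v)$.}

\medskip
\noindent
Wittenberg asked what this property implies for the geometry of $X$, and in particular whether it forces $H^2(X,\mathcal O_X)=0$ (see \cite{BN}, Introduction). It implies that $\overline X$ is simply connected (Minchev \cite{Mi}; see also \cite{Ha00}). Bright and Newton \cite{BN} proved that $H^2(X,\mathcal O_X)=0$ when $X$ has a place of good ordinary reduction, and Ambrosi, Newton and Pagano \cite{ANP} removed this hypothesis. In both papers, a non-zero $2$-form produces transcendental Brauer classes that obstruct weak approximation over a finite extension.

Thus $(*)$ kills the divisible part of $\Br(\overline X)$. These results leave undecided the finite part, that is, the Artin--Mumford invariant $H^3(X({\bf C}),\Z)_{\rm tors}$ of \cite{AM}. This part too can obstruct weak approximation, as Harari \cite{Ha96} showed. Does it always do so over some finite extension, so that $(*)$ implies $\Br(\overline X)=0$? The answer is no, already for threefolds (see \S\ref{threefold}):

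\medskip
\noindent
{\bf Example.} Set $a=1+4t$ and $c=t^2-16t-4$. Let $X$ be a smooth projective model over $\Q$ of the threefold given, in the variables $t,x,y,z$, by
$$y^2-az^2=(x^2-c)(x^2-ac).$$
Then $\Br(\overline X)\simeq\Z/2\Z$, and $X$ satisfies weak approximation over every number field.

\medskip
In fact, we determine all the Galois modules that occur.

\medskip
\noindent
{\bf Theorem.} {\it Let $k$ be a number field, and let $A$ be a discrete $\Gamma_k$-module. The following are equivalent.

\smallskip
{\rm (a)} There exists a smooth, projective, geometrically integral $k$-variety $X$ satisfying $(*)$ such that $\Br(\overline X)\simeq A$ as $\Gamma_k$-modules.

\smallskip
{\rm (b)} The module $A$ is finite.}

\medskip
The implication (a) $\Rightarrow$ (b) is the theorem of \cite{ANP}. The converse is proved in Theorem \ref{main}. The varieties we construct are $k$-unirational, and their Chow groups of zero-cycles of degree zero vanish over all local fields containing $k$. When $A\neq 0$, they are not stably rational over $\overline k$. For cyclic groups we also give equations (see Theorem \ref{normthm}).

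\medskip
The proof uses the two roles of the group $\shc(G,M)$ attached to a finite group $G$ and a $G$-lattice $M$. By results of Voskresenskii and of Colliot-Th\'el\`ene and Sansuc, it is the unramified Brauer group of a torus. Over a number field it obstructs weak approximation only through the decomposition groups, and the cyclic ones contribute nothing. (Bayer-Fluckiger and Parimala \cite{BP} use extensions with cyclic decomposition groups to compute it by arithmetic means.) We construct a non-cyclic cover of the line {\it all} of whose specializations, over {\it all} number fields, have small decomposition groups at {\it all} places (see Proposition \ref{small}). We then take the total space of a torus split by this cover. As in Harari's work \cite{Ha94}, \cite{Ha96}, algebraic Brauer classes of the generic fibre give transcendental classes on the total space.

\section{Algebraic preliminaries}\label{alg}

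All fields have characteristic $0$, and $\Gamma_F$ denotes the absolute Galois group of a field $F$.

Let $G$ be a finite group. A {\it $G$-lattice} is a $G$-module that is free of finite rank over $\Z$. It is a {\it permutation lattice} if it has a basis permuted by $G$. A $G$-lattice $\Phi$ is {\it flasque} if $\hat H^{-1}(H,\Phi)=0$ for all subgroups $H$ of $G$. If $\Phi$ is flasque and $C\subset G$ is cyclic, then $H^1(C,\Phi)=0$ by periodicity. A permutation lattice $P$ is flasque, and $H^1(H,P)=0$ for all $H$. Every $G$-lattice $M$ has a {\it flasque resolution}, that is, an exact sequence
\begin{equation}\label{flres}
0\to M\to P\to\Phi\to 0
\end{equation}
with $P$ a permutation lattice and $\Phi$ flasque (see \cite{CTS77}, \S 1).

For any $G$-module $M$, set
$$\shc(G,M)={\rm Ker}\Big[H^2(G,M)\to\prod_{C}H^2(C,M)\Big],$$
where $C$ runs over the cyclic subgroups of $G$. The next lemma is due to Colliot-Th\'el\`ene and Sansuc \cite{CTS87}.

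\begin{lemma}\label{H1}
Given a flasque resolution \eqref{flres}, we have $H^1(H,\Phi)\simeq\shc(H,M)$ for every subgroup $H$ of $G$. If $H$ is normal, this is an isomorphism of $G/H$-modules.
\end{lemma}

\begin{proof}
The connecting map identifies $H^1(H,\Phi)$ with the kernel of $H^2(H,M)\to H^2(H,P)$. This kernel is contained in $\shc(H,M)$, because $H^1(C,\Phi)=0$ for $C$ cyclic. For the other inclusion it suffices to see that $\shc(H,P)=0$. This follows from Shapiro's lemma: we have $H^2(H,\Z[H/H'])=\Hom(H',\Q/\Z)$, and a character is determined by its restrictions to cyclic subgroups.
\end{proof}

\begin{theo}\label{CTS}
Let $T$ be a torus over a field $F$, split by a Galois extension with group $G$, and let $M$ be its character lattice. Let $Y$ be a smooth projective compactification of $T$. There is a canonical isomorphism
$$\Br(Y)/\Br(F)\simeq\shc(G,M).$$
\end{theo}

\begin{proof}
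See \cite{CTS87}, Proposition 9.5.
\end{proof}

This isomorphism comes from the natural injections
$$\Br(Y)/\Br(F)\to H^1(F,{\rm Pic}(Y_{\overline F}))\to H^2(F,M)\leftarrow H^2(G,M).$$
Hence, if $F/F_0$ is Galois and $T$, $Y$ and the splitting extension come from $F_0$, it commutes with the action of $\Gal(F/F_0)$.

\section{Arithmetic preliminaries}\label{arith}

Let $k$ be a number field. A {\it local field over $k$} is a finite extension $E$ of a completion of $k$. If $E$ is non-archimedean, we denote by $|\ |$ its absolute value.

\begin{lemma}\label{hensel}
Let $E$ be non-archimedean, let $n\ge 1$, and let $x\in E$. If $|x-1|<|n|^2$, then $x$ is an $n$-th power in $E$.
\end{lemma}

\begin{proof}
Apply Hensel's lemma to the polynomial $\xi^n-x$ at $\xi=1$.
\end{proof}

\begin{prop}\label{localsurj}
Let \eqref{flres} be a flasque resolution of $G$-lattices. Let $E$ be a local field over $k$, let $\Gamma_E\to G$ be a continuous homomorphism with image $H$, and let
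$$1\to S\to R\to T\to 1$$
be the sequence of $E$-tori dual to \eqref{flres}. If $\shc(H,M)=0$, then $R(E)\to T(E)$ is surjective.
\end{prop}

\begin{proof}
By Tate--Nakayama local duality (see \cite{Milne}, Chapter I, \S 2), the group $H^1(E,S)$ is dual to $H^1(E,\Phi)=H^1(H,\Phi)$. The latter is zero by Lemma \ref{H1}.
\end{proof}

\section{A Kummer cover of the line}\label{cover}

The notation of this section is kept until the end of \S\ref{norm}.

Let $n\ge 2$, and let $k'/k$ be a finite Galois extension containing the group $\mu_n$ of $n$-th roots of unity. Let $m$ be a positive multiple of $n$ that is divisible by the residue characteristic of every finite place ramified in $k'/k$. Set
$$N=n^2m,\qquad a=1+Nt,\qquad c=t^n-N^na.$$

\begin{lemma}\label{separable}
The polynomial $ac\in\Z[t]$ has no multiple root.
\end{lemma}

\begin{proof}
We have $c(-1/N)=(-1/N)^n\ne0$, so $a$ and $c$ have no common root. A multiple root $t_0$ of $c$ is a root of $tc'-nc=N^n(n+(n-1)Nt)$. Hence $t_0$ is a rational number between $-1$ and $0$. This is incompatible with $c'(t_0)=nt_0^{n-1}-N^{n+1}=0$.
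\end{proof}

Choose $\alpha$ and $\gamma$ with $\alpha^n=a$ and $\gamma^n=c$. The field $K=k'(t,\alpha,\gamma)$ is Galois over $k(t)$. Set
$$\cG=\Gal(K/k(t)),\qquad G=\Gal(K/k'(t)),$$
$$H_1=\Gal(K/k(t,\alpha)),\qquad H_2=\Gal(K/k(t,\gamma)).$$
By Lemma \ref{separable} and Kummer theory, we have $G=\Gal(K\overline k/\overline k(t))\simeq\mu_n\times\mu_n$. The groups $G_i=G\cap H_i$ are cyclic of order $n$, and $G=G_1\times G_2$. The quotient $\cG/G$ is $\Gal(k'/k)$.

Set $W=\Spec k[t,1/ac]$. The normalization $\widetilde W$ of $W$ in $K$ is an \'etale Galois cover of $W$ with group $\cG$. If $E$ is a field containing $k$ and $\tau\in W(E)$, the fibre of $\widetilde W$ at $\tau$ defines a homomorphism $\Gamma_E\to\cG$, up to conjugation. We denote its image by $\cG_\tau$.

\begin{prop}\label{small}
Let $E$ be a local field over $k$, and let $\tau\in W(E)$. Then $\cG_\tau$ is cyclic, or is conjugate to a subgroup of $H_1$ or of $H_2$.
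\end{prop}

This will follow from the next lemma.

\begin{lemma}\label{powers}
Let $E$ be a local field over $k$ of residue characteristic $p$, and let $\tau\in W(E)$. At least one of the following holds:

\smallskip
{\rm (i)} one of $a(\tau)$, $c(\tau)$ is an $n$-th power in $E$;

\smallskip
{\rm (ii)} $p$ does not divide $N$, and $a(\tau)$ and $c(\tau)$ are units.
\end{lemma}

\begin{proof}
We use Lemma \ref{hensel} throughout. For $\tau\neq0$, we have
\begin{equation}\label{large}
c(\tau)/\tau^n=1-N^n(\tau^{-n}+N\tau^{1-n}).
\end{equation}

Suppose that $p$ divides $N$. Then $p$ divides $m$, so $|N|<|n|^2$. If $|\tau|\le1$, then $|a(\tau)-1|\le|N|$, and $a(\tau)$ is an $n$-th power. If $|\tau|>1$, then $|c(\tau)/\tau^n-1|\le|N|$ by \eqref{large}, and $c(\tau)$ is an $n$-th power.

Suppose now that $p$ does not divide $N$. Then every unit congruent to $1$ modulo the maximal ideal is an $n$-th power. If $|\tau|>1$, then $c(\tau)$ is an $n$-th power by \eqref{large}. Assume that $|\tau|\le1$. Then $a(\tau)$ and $c(\tau)$ are integral. If $|\tau|<1$, they are congruent to $1$ and $-N^n$, and (ii) holds. There remains the case where $\tau$ is a unit, in which we use the identity
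$$c(\tau)+N^na(\tau)=\tau^n.$$
If $a(\tau)$ is not a unit, then $c(\tau)\equiv\tau^n$, so $c(\tau)$ is an $n$-th power. If $c(\tau)$ is not a unit, then $a(\tau)\equiv(\tau/N)^n$, so $a(\tau)$ is an $n$-th power. Otherwise (ii) holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
If $E$ is archimedean, then $\Gamma_E$ is cyclic. Otherwise we apply Lemma \ref{powers}. The cover $\widetilde W/H_1\to W$ is obtained by adjoining an $n$-th root of $a$. If $a(\tau)$ is an $n$-th power, its fibre at $\tau$ has an $E$-point, so $\cG_\tau$ is conjugate to a subgroup of $H_1$. The same holds for $c(\tau)$ and $H_2$. In case (ii), the field obtained by adjoining to $E$ the field $k'$ and the $n$-th roots of $a(\tau)$ and $c(\tau)$ is unramified over $E$. Its Galois group $\cG_\tau$ is therefore cyclic.
\end{proof}

\begin{remark}
Kim and K\"onig \cite{KK} obtain extensions of $\Q$ with restricted decomposition groups by choosing suitable specializations of covers. Here we need a statement valid for every specialization, since weak approximation prescribes the value of $t$ at arbitrary places.
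\end{remark}

\section{Unramified Brauer groups}\label{un}

Let $M$ be a $\cG$-lattice. It defines a torus $\mathcal T_M$ over $W$, split by $\widetilde W$, with character lattice $M$. The total space of $\mathcal T_M$ is a smooth, geometrically integral $k$-variety. Let $X_M$ be a smooth projective compactification of this variety. Note that $\mathcal T_M$ has a $k$-point, namely the identity element of the fibre at $t=0$.

\begin{theo}\label{brauer}
We have an isomorphism of $\Gamma_k$-modules
$$\Br(\overline X_M)\simeq\shc(G,M),$$
where $\Gamma_k$ acts on the right hand side through $\cG/G$.
\end{theo}

We begin with a lemma. Recall that the Brauer group of a smooth projective integral variety over a field $F$ is the subgroup of the Brauer group of its function field formed by the classes that are unramified at all discrete valuations trivial on $F$ (see \cite{CTSk}, Chapter 6).

\begin{lemma}\label{total}
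Set $F=\overline k(t)$. Let $Y$ be a smooth, projective, geometrically integral $F$-variety, and let $Z$ be a smooth projective $\overline k$-variety with function field $F(Y)$. Assume that $\Br(Y_{F_P})=0$ for every closed point $P$ of ${\bf P}^1_{\overline k}$, where $F_P$ is the completion of $F$ at $P$. Then $\Br(Z)=\Br(Y)$ as subgroups of $\Br(F(Y))$.
\end{lemma}

\begin{proof}
The inclusion $\Br(Z)\subset\Br(Y)$ is clear. Let $\beta\in\Br(Y)$, and let $w$ be a discrete valuation of $F(Y)$ that is trivial on $\overline k$. If $w$ is trivial on $F$, then $\beta$ is unramified at $w$. Otherwise $w$ lies over a closed point $P$ of ${\bf P}^1_{\overline k}$, and the completion $F(Y)_w$ contains $F_P$. The morphism $\Spec F(Y)_w\to Y$ then factors through $Y_{F_P}$. Hence $\beta$ is zero in $\Br(F(Y)_w)$, and its residue at $w$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{brauer}]
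Let $Y_0$ be a smooth projective compactification over $k(t)$ of the generic fibre $T$ of $\mathcal T_M$. Set $F=\overline k(t)$ and $Y=Y_0\times_{k(t)}F$. The torus $T_F$ is split by $K\overline k/F$, which has group $G$, and $\Br(F)=0$ by Tsen's theorem. Theorem \ref{CTS} gives a $\Gamma_k$-equivariant isomorphism $\Br(Y)\simeq\shc(G,M)$.

Each field $F_P$ is a field of Laurent series over $\overline k$. Its Brauer group is zero and all its finite extensions are cyclic, so $\Br(Y_{F_P})=0$ by Theorem \ref{CTS}. Lemma \ref{total} now shows that $\Br(\overline X_M)=\Br(Y)$.
\end{proof}

\section{Weak approximation}\label{wa}

\begin{defn}
A $\cG$-lattice $M$ is {\it admissible} if $\shc(H,M)=0$ for every group $H$ contained in $H_1$ or in $H_2$.
\end{defn}

The group $G$ is contained in neither $H_1$ nor $H_2$, so it is not among the groups in this definition.

\begin{theo}\label{wathm}
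Let $M$ be an admissible $\cG$-lattice, and set $X=X_M$.

\smallskip
{\rm (a)} The variety $X$ is $k$-unirational.

\smallskip
{\rm (b)} The variety $X$ satisfies $(*)$.

\smallskip
{\rm (c)} For every local field $E$ over $k$, the degree map $\CH_0(X_E)\to\Z$ is an isomorphism.
\end{theo}

Choose a flasque resolution \eqref{flres} of the $\cG$-lattice $M$. The inclusion $M\subset P$ gives a surjective morphism of $W$-tori $\pi:\mathcal T_P\to\mathcal T_M$. The theorem is a consequence of the following proposition.

\begin{prop}\label{param}
The $k$-variety $\mathcal T_P$ is isomorphic to an open subset of an affine space. If $M$ is admissible, the map $\pi:\mathcal T_P(E)\to\mathcal T_M(E)$ is surjective for every local field $E$ over $k$.
\end{prop}

\begin{proof}
Since $P$ is a permutation lattice, $\mathcal T_P$ is the group of units of a finite \'etale algebra over $k[t,1/ac]$. This ring is a principal ideal domain, so the algebra is a free module, say of rank $r$. Hence $\mathcal T_P$ is open in $W\times{\bf A}^r$, and thus in ${\bf A}^{r+1}$.

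Let $x\in\mathcal T_M(E)$, and let $\tau\in W(E)$ be its image. By Proposition \ref{small} and the admissibility of $M$, we have $\shc(\cG_\tau,M)=0$. Proposition \ref{localsurj}, applied to the fibres at $\tau$, shows that $x$ lifts to $\mathcal T_P(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wathm}]
Part (a) is immediate from Proposition \ref{param}.

(b) Let $L/k$ be a finite extension, and let $\Sigma$ be a finite set of places of $L$. Since $\mathcal T_P$ is open in an affine space, $\mathcal T_P(L)$ is dense in $\prod_{v\in\Sigma}\mathcal T_P(L_v)$. This product maps continuously onto $\prod_{v\in\Sigma}\mathcal T_M(L_v)$, so $\mathcal T_M(L)$ is dense in the latter. Finally, $\mathcal T_M(L_v)$ is dense in $X(L_v)$, because $X$ is smooth.

(c) Fix $x_0\in\mathcal T_M(k)$. As $X_E$ is smooth, $\CH_0(X_E)$ is generated by the closed points of the dense open subset $(\mathcal T_M)_E$. Let $x$ be such a point, with residue field $E'$. By Proposition \ref{param}, the $E'$-points defined by $x$ and $x_0$ lift to $\mathcal T_P(E')$. A line through the two lifts gives a morphism ${\bf P}^1_{E'}\to X_{E'}$ joining these points, so they are rationally equivalent on $X_{E'}$. Pushing forward, we get $[x]=[E':E][x_0]$ in $\CH_0(X_E)$.
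\end{proof}

\section{Prescribing the group $\shc(G,M)$}\label{lattices}

\begin{theo}\label{main}
Let $k$ be a number field, and let $A$ be a finite $\Gamma_k$-module. There exists a smooth projective $k$-unirational variety $X$ such that

\smallskip
{\rm (a)} $\Br(\overline X)\simeq A$ as $\Gamma_k$-modules;

\smallskip
{\rm (b)} $X$ satisfies weak approximation over every finite extension of $k$;

\smallskip
{\rm (c)} $\CH_0(X_E)\simeq\Z$ for every local field $E$ over $k$.
\end{theo}

Choose an even integer $n\ge 2$ such that $(n/2)A=0$. Choose a finite Galois extension $k'/k$ containing $\mu_n$ such that $\Gamma_{k'}$ acts trivially on $A$. We apply the construction of \S\ref{cover} to $n$ and $k'$, and we regard $A$ as a $\cG/G$-module. By Theorems \ref{brauer} and \ref{wathm}, it suffices to prove the following.

\begin{prop}\label{lattice}
There exists an admissible $\cG$-lattice $M$ such that $\shc(G,M)\simeq A$ as $\cG/G$-modules.
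\end{prop}

We first find a finite module with the required group $\shc$, then a lattice, and finally an admissible lattice.

The group $\Lambda^2G$ is cyclic of order $n$, and $\cG$ acts on it by conjugation. Set $B=A\otimes\Lambda^2G$. This is a finite $\cG$-module, killed by $n/2$, on which $G$ acts trivially.

\begin{lemma}\label{finite}
We have $\shc(G,B)\simeq A$ as $\cG/G$-modules.
\end{lemma}

\begin{proof}
Sending a $2$-cocycle $f$ to the map $g\wedge h\mapsto f(g,h)-f(h,g)$ gives the exact sequence of $\cG/G$-modules
$$0\to\Ext^1_{\Z}(G,B)\to H^2(G,B)\to\Hom(\Lambda^2G,B)\to0.$$
The last term is isomorphic to $A$. Since $G=G_1\times G_2$, an element of the first term that vanishes on $G_1$ and $G_2$ is zero. Hence $\shc(G,B)$ injects into $\Hom(\Lambda^2G,B)$.

Let $(\chi_1,\chi_2):G\to(\Z/n\Z)^2$ be an isomorphism. For $b\in B$, consider the cocycle $f_b(g,h)=\chi_1(g)\chi_2(h)b$. The classes of the $f_b$ map onto $\Hom(\Lambda^2G,B)$, so it remains to check that they belong to $\shc(G,B)$. Let $g\in G$ be of order $d$. The restriction of $f_b$ to $H^2(\langle g\rangle,B)=B/dB$ is the class of
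$$\sum_{i=0}^{d-1}f_b(g^i,g)=\frac{d(d-1)}2\,\chi_1(g)\chi_2(g)\,b.$$
Both $\chi_1(g)$ and $\chi_2(g)$ are multiples of $n/d$. The right hand side is therefore a multiple of $(n/2)(d-1)(n/d)\,b$, which is zero.
\end{proof}

\begin{lemma}\label{flasque0}
There exists a flasque $\cG$-lattice $\Phi_0$ such that $H^1(G,\Phi_0)\simeq A$ as $\cG/G$-modules.
\end{lemma}

\begin{proof}
Consider exact sequences of $\cG$-modules
$$0\to B\to\Hom(\Z[\cG],B)\to D\to0,\qquad 0\to M_0\to\Z[\cG]^r\to D\to0.$$
The module $M_0$ is a lattice. The middle terms are cohomologically trivial, so the connecting maps give isomorphisms
$$H^2(H,B)\simeq H^1(H,D)\simeq H^2(H,M_0)$$
for all subgroups $H$ of $\cG$, compatible with restriction and conjugation. By Lemma \ref{finite}, we get $\shc(G,M_0)\simeq A$. Let $\Phi_0$ be the last term of a flasque resolution of $M_0$, and apply Lemma \ref{H1}.
\end{proof}

The next step is the usual procedure for killing $H^1$ by an extension with permutation quotient (cf. \cite{CTS77}, \S 1). We apply it only to the subgroups of $H_1$ and $H_2$.

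\begin{lemma}\label{flasque1}
There exists a flasque $\cG$-lattice $\Phi$ such that $H^1(G,\Phi)\simeq A$ as $\cG/G$-modules, and such that $H^1(H,\Phi)=0$ for every group $H$ contained in $H_1$ or in $H_2$.
\end{lemma}

\begin{proof}
Let $I$ be the finite set of pairs $(H,\xi)$, where $H$ is a subgroup of $H_1$ or of $H_2$ and $\xi\in H^1(H,\Phi_0)$. Set $Q=\bigoplus_{(H,\xi)\in I}\Z[\cG/H]$. By Shapiro's lemma,
$$\Ext^1_{\cG}(Q,\Phi_0)=\bigoplus_{(H,\xi)\in I}H^1(H,\Phi_0).$$
Let
\begin{equation}\label{ext}
0\to\Phi_0\to\Phi\to Q\to0
\end{equation}
be the extension whose component of index $(H,\xi)$ is $\xi$. The lattice $\Phi$ is flasque, since $\Phi_0$ and $Q$ are.

Let $H$ be a subgroup of $H_1$ or of $H_2$. The connecting map $Q^H\to H^1(H,\Phi_0)$ sends the trivial coset in the summand of index $(H,\xi)$ to $\pm\xi$, so it is surjective. Since $H^1(H,Q)=0$, we obtain $H^1(H,\Phi)=0$.

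The group $G$ is normal in $\cG$, and the groups $G\cap H_i$ are cyclic. Hence, as a $G$-lattice, $Q$ is a direct sum of lattices $\Z[G/C]$ with $C$ cyclic. For such a $C$ we have $\Ext^1_G(\Z[G/C],\Phi_0)=H^1(C,\Phi_0)=0$, because $\Phi_0$ is flasque. Therefore \eqref{ext} splits as a sequence of $G$-modules. As $H^1(G,Q)=0$, the $\cG/G$-equivariant map $H^1(G,\Phi_0)\to H^1(G,\Phi)$ is bijective.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lattice}]
Let $\Phi$ be as in Lemma \ref{flasque1}, and let $M$ be the kernel of a surjection $\Z[\cG]^s\to\Phi$. This gives a flasque resolution of $M$, and we conclude by Lemma \ref{H1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $X=X_M$, with $M$ as in Proposition \ref{lattice}. Part (a) follows from Theorem \ref{brauer}, and the other assertions from Theorem \ref{wathm}.
\end{proof}

For the converse, we recall the result of Ambrosi, Newton and Pagano.

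\begin{theo}\label{ANPthm}
Let $X$ be a smooth proper variety over a number field that satisfies weak approximation over all finite extensions. Then $H^0(X,\Omega^2_X)=0$.
\end{theo}

\begin{proof}
See \cite{ANP}, \S 1.1.
\end{proof}

\begin{coro}\label{classification}
A discrete $\Gamma_k$-module is the geometric Brauer group of a smooth, projective, geometrically integral $k$-variety satisfying $(*)$ if and only if it is finite.
\end{coro}

\begin{proof}
If $X$ satisfies $(*)$, then $H^2(X,\mathcal O_X)=0$ by Theorem \ref{ANPthm} and Hodge symmetry. Hence $\Br(\overline X)$ is isomorphic to the finite group $H^3(X({\bf C}),\Z)_{\rm tors}$ (see \cite{CTSk}, \S 5.2). The other implication is Theorem \ref{main}.
\end{proof}

\section{Norm equations}\label{norm}

If one prescribes the group but not the Galois action, there are simple equations over $\Q$. Let $n\ge2$. We take $k=\Q$, $k'=\Q(\mu_n)$ and $m=n$, so that
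$$a=1+n^3t,\qquad c=t^n-n^{3n}(1+n^3t).$$
For $f\in\Z[t]$, let ${\rm N}_f$ be the norm form, in $n$ variables, of the $\Z[t]$-algebra $\Z[t][\xi]/(\xi^n-f)$.

\begin{theo}\label{normthm}
Let $X$ be a smooth projective compactification of the $\Q$-variety of dimension $3n$ given by
$${\rm N}_a({\bf x})\,{\rm N}_c({\bf y})\,{\rm N}_{ac}({\bf z})=1,\qquad a(t)c(t)\ne0.$$
Then the group $\Br(\overline X)$ is cyclic of order $n$, and $X$ satisfies weak approximation over every number field.
\end{theo}

Set $H_3=\Gal(K/\Q(t,\alpha\gamma))$ and $G_3=G\cap H_3$. The group $G_3$ is cyclic of order $n$, and $G=G_i\times G_j$ whenever $i\ne j$. The variety given by the above equation is $\mathcal T_M$, where $M$ is defined by the exact sequence
$$0\to\Z\to P\to M\to0,\qquad P=\bigoplus_{i=1}^3\Z[\cG/H_i],$$
in which $1$ maps to the sum of all the basis vectors. As a $G$-lattice, $P$ is $\bigoplus_i\Z[G/G_i]$.

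\begin{lemma}\label{normsha}
We have $\shc(G,M)\simeq\Z/n\Z$.
\end{lemma}

\begin{proof}
For a subgroup $H$ of $G$, write $H^*=\Hom(H,\Q/\Z)=H^2(H,\Z)$. We have the exact sequence
$$G^*\to G_1^*\oplus G_2^*\oplus G_3^*\to H^2(G,M)\overset{\delta}{\to}H^3(G,\Z).$$
Since $G^*\to G_1^*\oplus G_2^*$ is bijective, ${\rm Ker}(\delta)\simeq G_3^*\simeq\Z/n\Z$. Let us show that ${\rm Ker}(\delta)=\shc(G,M)$.

Let $(\psi_i)\in\bigoplus_iG_i^*=H^2(G,P)$, and let $C\subset G$ be cyclic. We have
$$H^2(C,P)=\bigoplus_{i}\ \bigoplus_{G/CG_i}(C\cap G_i)^*.$$
Since $G$ is abelian, all the components of index $i$ of the restriction of $(\psi_i)$ are equal to $\psi_i|_{C\cap G_i}$. The three subgroups $C\cap G_i$ of the cyclic group $C$ have pairwise trivial intersections, so their orders are pairwise coprime. Hence there exists $\chi\in C^*$ that agrees with $\psi_i$ on $C\cap G_i$ for all $i$. The restriction of $(\psi_i)$ thus comes from $H^2(C,\Z)$, and is zero in $H^2(C,M)$. This proves that ${\rm Ker}(\delta)\subset\shc(G,M)$.

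Conversely, let $x\in\shc(G,M)$. The projection $P\to\Z[G/G_1]$ induces a map $M\to J=\Z[G/G_1]/\Z$, compatible with the connecting maps to $H^3(G,\Z)$. The group $G_1$ acts trivially on the lattice $J$, so $H^1(G_1,J)=0$, and the sequence
$$H^2(G/G_1,J)\to H^2(G,J)\to H^2(G_1,J)$$
is exact. As $G_1$ is cyclic, the image of $x$ in $H^2(G,J)$ comes from $H^2(G/G_1,J)$. Hence $\delta(x)$ comes from $H^3(G/G_1,\Z)$, which is zero because $G/G_1$ is cyclic.
\end{proof}

\begin{remark}
For $n$ prime, Lemma \ref{normsha} is a special case of the computation of Bayer-Fluckiger and Parimala in \cite{BP}; for $n=2$, see also \cite{CT}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{normthm}]
Let $H$ be a subgroup of $H_1$ or of $H_2$. It fixes one of the basis vectors of $P$, and the images of the other basis vectors form a basis of $M$. Hence $M$ is a permutation $H$-lattice, and $\shc(H,M)=0$. This shows that $M$ is admissible. The theorem now follows from Theorems \ref{brauer} and \ref{wathm} and from Lemma \ref{normsha}.
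\end{proof}

\section{A threefold over $\Q$}\label{threefold}

In this section we replace the tori by Ch\^atelet surfaces, and prove the assertions of the example in the introduction. Set
$$a=1+4t,\qquad c=t^2-4a=t^2-16t-4.$$
Let $V$ be the affine $\Q$-variety given by
$$y^2-az^2=(x^2-c)(x^2-ac),\qquad t\,a(t)\,c(t)\ne0.$$
The right hand side is a separable polynomial in $x$ for each of these values of $t$. Hence the morphism $t:V\to{\bf A}^1$ is smooth. Let $X$ be a smooth projective compactification of $V$.

\begin{theo}\label{threefoldthm}
{\rm (a)} The group $\Br(\overline X)$ has order $2$. It is generated by the class of the quaternion algebra $(a,x^2-c)$.

\smallskip
{\rm (b)} The variety $X$ satisfies weak approximation over every number field.
\end{theo}

We need two lemmas. The first is a sharper form of Lemma \ref{powers} for $n=2$.

\begin{lemma}\label{squares}
Let $E$ be a local field over $\Q$, and let $\tau\in E$ be such that $a(\tau)c(\tau)\ne0$. Then one of $a(\tau)$, $c(\tau)$ and $a(\tau)c(\tau)$ is a square in $E$.
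\end{lemma}

\begin{proof}
This is clear if $E$ is archimedean. Assume that $E$ is non-archimedean. Since $E$ has only one unramified quadratic extension, the conclusion holds whenever $E(\sqrt{a(\tau)})$ and $E(\sqrt{c(\tau)})$ are both unramified over $E$.

The polynomial $\xi^2+\xi-u$ has discriminant $1+4u$. Hence $1+4u$ is a square if $|u|<1$. If the residue characteristic is $2$ and $|u|\le1$, then $E(\sqrt{1+4u})$ is unramified over $E$. For $\tau\ne0$, we have
$$a(\tau)=1+4\tau,\qquad c(\tau)/\tau^2=1-4(4\tau^{-1}+\tau^{-2}).$$
Therefore $a(\tau)$ is a square if $|\tau|<1$, and $c(\tau)$ is a square if $|\tau|>1$.

Assume that $|\tau|=1$. In residue characteristic $2$, both extensions are unramified. In odd residue characteristic, we use the identity $c(\tau)+4a(\tau)=\tau^2$. If one of $a(\tau)$, $c(\tau)$ is not a unit, the other is a square. If both are units, both extensions are unramified.
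\end{proof}

\begin{lemma}\label{rational}
Let $E$ be a field, and let $a_0,c_0\in E^\times$ with $a_0\ne1$. If one of $a_0$, $c_0$ and $a_0c_0$ is a square, then the surface
$$y^2-a_0z^2=(x^2-c_0)(x^2-a_0c_0)$$
is $E$-rational.
\end{lemma}

\begin{proof}
This is clear if $a_0$ is a square. Otherwise, the right hand side is of the form $(x^2-e^2)(x^2-a_0b^2)$ with $b,e\in E^\times$. The substitution
$$y+z\sqrt{a_0}=(x+b\sqrt{a_0})(y'+z'\sqrt{a_0})$$
shows that the surface is birational to the quadric $y'^2-a_0z'^2=x^2-e^2$. This quadric is smooth and has a rational point, so it is $E$-rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threefoldthm}]
We use two known results on a smooth projective model $Y$ of a Ch\^atelet surface $y^2-a_0z^2=f(x)$ over a field $F$, where $f$ is separable of degree $4$.

\smallskip
(1) Suppose that $a_0$ is not a square, and that $f=f_1f_2$, where $f_1,f_2\in F[x]$ have degree $2$ and are irreducible over $F(\sqrt{a_0})$. Then $\Br(Y)/{\rm Im}(\Br(F))$ has order $2$ and is generated by the class of $(a_0,f_1)$ (see \cite{Sk}, \S 7.1).

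\smallskip
(2) If $F$ is a number field, then $Y(F)$ is dense in the set of adelic points orthogonal to $\Br(Y)$ (Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{CSS}, Theorem B).

\medskip
(a) Set $F=\overline\Q(t)$, and let $Y$ be a smooth projective model over $F$ of the generic fibre of $V$. The polynomial $ac$ has three distinct roots, so none of $a$, $c$ and $ac$ is a square in $F$. Hence $x^2-c$ and $x^2-ac$ are irreducible over $F(\sqrt a)$. By (1) and Tsen's theorem, $\Br(Y)$ has order $2$ and is generated by $(a,x^2-c)$.

Let $P$ be a closed point of ${\bf P}^1_{\overline\Q}$. The group $F_P^\times/F_P^{\times2}$ has order $2$, so one of $a$, $c$ and $ac$ is a square in $F_P$. By Lemma \ref{rational}, the surface $Y_{F_P}$ is rational. Therefore $\Br(Y_{F_P})=\Br(F_P)=0$, and Lemma \ref{total} gives $\Br(\overline X)=\Br(Y)$.

\medskip
(b) Let $L$ be a number field, and let $\tau\in L$ be such that $\tau a(\tau)c(\tau)\ne0$. We first show that the fibre $V_\tau$ satisfies weak approximation. Let $Y_\tau$ be its usual smooth compactification, a conic bundle over the $x$-line. The conic over $x=\infty$ is $y^2-a(\tau)z^2=w^2$, so $Y_\tau(L)\ne\emptyset$. By Lemmas \ref{squares} and \ref{rational}, the surface $Y_\tau$ is rational over $L_v$ for every place $v$ of $L$. Hence every element of $\Br(Y_\tau)$ is constant on each $Y_\tau(L_v)$. Evaluating at an $L$-point and using the reciprocity law, we see that all adelic points are orthogonal to $\Br(Y_\tau)$. By (2), weak approximation holds for $Y_\tau$, and therefore for $V_\tau$.

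Now let $\Sigma$ be a finite set of places of $L$, and for $v\in\Sigma$ let $U_v$ be a non-empty open subset of $X(L_v)$. Since $X$ is smooth, we may assume that $U_v\subset V(L_v)$. The morphism $t:V\to{\bf A}^1$ is smooth, so $t(U_v)$ is open in $L_v$. By weak approximation for $L$, there exists $\tau\in L$ belonging to $t(U_v)$ for all $v\in\Sigma$. The sets $U_v\cap V_\tau(L_v)$ are non-empty and open in $V_\tau(L_v)$. By the first step, some point of $V_\tau(L)$ belongs to all of them.
\end{proof}

There is no such example in smaller dimension.

\begin{prop}\label{surfaces}
Let $X$ be a smooth, projective, geometrically integral variety of dimension at most $2$ over a number field. If $X$ satisfies $(*)$, then $\Br(\overline X)=0$.
\end{prop}

\begin{proof}
For curves, this is Tsen's theorem. Let $X$ be a surface. As in the proof of Corollary \ref{classification}, we have $\Br(\overline X)\simeq H^3(X({\bf C}),\Z)_{\rm tors}$. By Poincar\'e duality, this group is $H_1(X({\bf C}),\Z)_{\rm tors}$. Over a suitable finite extension, $X$ has a rational point and satisfies weak approximation. By Minchev's theorem (\cite{Mi}; see also \cite{Ha00}, \S 2), this implies that $\overline X$ has no non-trivial connected finite \'etale cover. Hence the finitely generated group $H_1(X({\bf C}),\Z)$ is zero.
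\end{proof}

\begin{thebibliography}{CTSk 21}

\bibitem[ANP 25]{ANP} E. Ambrosi, R. Newton, M. Pagano, \textit{Wild Brauer classes via prismatic cohomology}, arXiv:2509.22025.

\bibitem[AM 72]{AM} M. Artin, D. Mumford, \textit{Some elementary examples of unirational varieties which are not rational}, Proc. London Math. Soc. \textbf{25} (1972), 75--95.

\bibitem[BP 20]{BP} E. Bayer-Fluckiger, R. Parimala, \textit{On unramified Brauer groups of torsors over tori}, Doc. Math. \textbf{25} (2020), 1263--1284.

\bibitem[BN 23]{BN} M. Bright, R. Newton, \textit{Evaluating the wild Brauer group}, Invent. Math. \textbf{234} (2023), 819--891.

\bibitem[CT 14]{CT} J.-L. Colliot-Th\'el\`ene, \textit{Groupe de Brauer non ramifi\'e d'espaces homog\`enes de tores}, J. Th\'eor. Nombres Bordeaux \textbf{26} (2014), 69--83.

\bibitem[CTS 77]{CTS77} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, \textit{La R-\'equivalence sur les tores}, Ann. Sci. \'Ecole Norm. Sup. \textbf{10} (1977), 175--229.

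\bibitem[CTS 87]{CTS87} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, \textit{Principal homogeneous spaces under flasque tori: applications}, J. Algebra \textbf{106} (1987), 148--205.

\bibitem[CSS 87]{CSS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, P. Swinnerton-Dyer, \textit{Intersections of two quadrics and Ch\^atelet surfaces I, II}, J. Reine Angew. Math. \textbf{373} (1987), 37--107; \textbf{374} (1987), 72--168.

\bibitem[CTSk 21]{CTSk} J.-L. Colliot-Th\'el\`ene, A. Skorobogatov, \textit{The Brauer--Grothendieck group}, Springer (2021).

\bibitem[Ha 94]{Ha94} D. Harari, \textit{M\'ethode des fibrations et obstruction de Manin}, Duke Math. J. \textbf{75} (1994), 221--260.

\bibitem[Ha 96]{Ha96} D. Harari, \textit{Obstructions de Manin transcendantes}, Number theory (Paris, 1993--1994), London Math. Soc. Lecture Note Ser. \textbf{235}, Cambridge Univ. Press (1996), 75--87.

\bibitem[Ha 00]{Ha00} D. Harari, \textit{Weak approximation and non-abelian fundamental groups}, Ann. Sci. \'Ecole Norm. Sup. \textbf{33} (2000), 467--484.

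\bibitem[KK 19]{KK} K.-S. Kim, J. K\"onig, \textit{On Galois extensions with prescribed decomposition groups}, arXiv:1911.08742.

\bibitem[M 06]{Milne} J. S. Milne, \textit{Arithmetic duality theorems}, second edition, BookSurge (2006).

\bibitem[Mi 89]{Mi} Kh. P. Minchev, \textit{Strong approximation for varieties over an algebraic number field}, Dokl. Akad. Nauk BSSR \textbf{33} (1989), 5--8.

\bibitem[Sk 01]{Sk} A. Skorobogatov, \textit{Torsors and rational points}, Cambridge Tracts in Mathematics \textbf{144}, Cambridge Univ. Press (2001).

\end{thebibliography}

\end{document}
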